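\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RRep}{\mathcal{R}\mathrm{ep}^{\infty}}
\newcommand{\URRep}{\hat{\mathcal{R}}\mathrm{ep}^{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hol}{\mathsf{Hol}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}

\title{The Poincar\'e lemma and integration of\\ representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

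\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arias Abad and Sch\"atz that higher holonomy is an
$\A_\infty$ functor from the representations up to homotopy of a Lie algebroid to the unital
representations up to homotopy of its infinity groupoid.

A linear differential equation contracts the complex of forms on each simplex onto the fibre over
the last vertex. The functor alternates this contraction with restriction to the last face, and its
structure equations follow from the Leibniz rule. An application of Fubini's theorem shows that it
equals the functor defined by iterated integrals, signs included. Gugenheim's $\A_\infty$ de Rham
theorem is obtained as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give an elementary proof that representations up to homotopy of a Lie algebroid $A$
integrate to representations up to homotopy of its infinity groupoid $\Pi_\infty(A)$. This is the
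main theorem of Arias Abad and Sch\"atz \cite{AS}.

Flat vector bundles suggest the method. Over a simplex, a vector in the fibre over the last vertex
extends uniquely to a flat section, and the values of this section at the other vertices give the
parallel transport. For a representation up to homotopy, unique extension is replaced by a
contraction of the complex of forms onto that fibre. We will see that a single contraction, natural
in the simplex, produces all the higher holonomies and all the relations among them.

Section \ref{sec:defs} contains the definitions that enter the statement. The contraction is built
in Section \ref{sec:forms}. In Section \ref{sec:functor} we construct the $\A_\infty$ functor and
identify it with that of \cite{AS}. Section \ref{sec:examples} treats simplices of low dimension
and the $\A_\infty$ de Rham theorem. The Appendix recalls the conventions for Lie algebroids and
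records where each sign comes from in \cite{AS}.

\subsection{The problem}

To a simplex $\sigma$ of $\Pi_\infty(A)$ and a representation up to homotopy $E$ one attaches a
linear map $\Hol(\sigma,E)$. It is a series of iterated integrals, computed in a trivialization of
$\sigma^*E$. A string of composable morphisms has a holonomy $\Hol(\sigma,\phi_1,\dots,\phi_n)$ of
the same kind. The result to be proved is the following.

\begin{maintheorem}
For every Lie algebroid $A$, the holonomies are independent of the trivializations. The rules
\[
E\mapsto \textstyle\int[E]:=\Hol(-,E),\qquad
\s\phi_1\otimes\dots\otimes\s\phi_n\mapsto \s\,\Hol(-,\phi_1,\dots,\phi_n)
\]
form an $\A_\infty$ functor $\int:\RRep(A)\to\URRep(\Pi_\infty(A))$ with values in the
$dg$-category of unital representations up to homotopy.
\end{maintheorem}

The construction for $A=TM$ is due to Igusa \cite{I} and Block--Smith \cite{BS}, following Chen
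\cite{C}. One maps a cube to the path space of the simplex, computes the differential of the
iterated integrals, applies Stokes' theorem, and matches the faces of the cube with faces of the
simplex and concatenations of paths. In \cite{AS} these steps give Gugenheim's $\A_\infty$ de Rham
theorem \cite{G77}, from which the functor is deduced. Independence of the trivialization and
unitality each require a further argument there.

The later extensions by Antweiler \cite{An}, Zeng \cite{Z} and Holtrop--Pedregal \cite{HP} are
also built on iterated integrals. The last of these rests on a non-abelian Stokes theorem for
cubes, and it covers non-flat connections, which we do not consider. Chuang, Holstein and Lazarev
\cite{CHL} obtain Riemann--Hilbert equivalences for manifolds by a different route, through sheaves
and Maurer--Cartan moduli.

\subsection{The method}

Let $g$ extend vectors from the last vertex, let $h$ be the homotopy of the contraction, and let
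$\rho$ restrict a form to the face opposite the last vertex. For a simplex of dimension $k\geq1$
our formula is
\begin{equation}\label{eq:intro}
\Hol(\sigma,E)=\rho\,h\,\rho\,h\cdots h\,\rho\,g\qquad(k\text{ factors }\rho).
\end{equation}
Morphisms are inserted into the same word. No trivialization appears. The structure equations for
objects and morphisms come together from the Leibniz rule and the identity $Dh+hD=gp-1$, where $p$
is evaluation at the last vertex. Unitality comes from $hh=0$, $hg=0$ and $ph=0$.

Thus the proof needs no forms on path spaces, no formula for the differential of an iterated
integral, no Stokes theorem and no analysis of the faces of cubes. Cubes are used only at the end,
to recognize \eqref{eq:intro} as the series of \cite{AS}, and that computation has no boundary
terms. The outside results on which the proof depends are Fubini's theorem and the existence,
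uniqueness and smooth dependence on parameters of solutions of linear ordinary differential
equations.

Several of the ingredients are classical. The words in Lemma \ref{lem:leibniz} are those of
homological perturbation theory \cite{GLS}. Obtaining a twisting cochain by perturbing a
differential on chains goes back to Shih \cite{Sh}, R.~Brown \cite{Br} and Gugenheim \cite{G72}.
Bousfield and Gugenheim \cite{BG} obtain an $\A_\infty$ de Rham map from acyclic models. For scalar
forms, composites of Poincar\'e homotopies on a simplex appear in the work of Dupont \cite{D} and
Getzler \cite{Ge}, where they compute the integral over the simplex. On the interval, Bandiera and
Sch\"atz \cite{BaS} compare Gugenheim's map with homotopy transfer. The differential equation we
solve is an inhomogeneous form of Igusa's transport equation, with the axial gauge condition of
gauge theory; see \cite{AQV,BF} for related homotopy invariance results. What we add, and have not
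found in the literature, is the contraction of Section \ref{sec:forms} and the fact that perturbation along it gives exactly the
functor of \cite{AS}.

\section{Representations up to homotopy and their holonomies}\label{sec:defs}

This section fixes the notation and spells out the equations to be proved. All definitions are
those of \cite{AS}.

\subsection{Definitions}

\begin{remark}
We use the Koszul sign rule and graded commutators. We write $|x|$ for the degree of $x$ and put
$[x]=|x|-1$. For a sequence $x_1,x_2,\dots$ we put $\nu_i=[x_1]+\dots+[x_i]$, with $\nu_0=0$.

The simplex $\Delta_k=\{1\geq t_1\geq\dots\geq t_k\geq0\}$ has vertices $v_0,\dots,v_k$, where
$v_i$ has $i$ ones followed by zeros. We set $t_0=1$. A monotone map $\theta:[m]\to[k]$ is
identified with the affine map $v_i\mapsto v_{\theta(i)}$, and $\partial_j$ is the face map that
omits $v_j$. The interior product with the $m$-th coordinate vector field is denoted by $\iota_m$.
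On a simplex this vector field is $v_m-v_{m-1}$.

Let $X$ be the simplicial set $\Pi_\infty(A)$. Its $k$-simplices are the Lie algebroid morphisms
$\sigma:T\Delta_k\to A$. The letter $k$ always denotes the dimension of $\sigma$, and
$\sigma_{[i,j]}$ is the face with vertices $v_i,\dots,v_j$.

Let $E$ and $E'$ be families of graded vector spaces indexed by $X_0$. A \emph{cochain} $f$ from
$E$ to $E'$, of degree $|f|$, consists of linear maps
$f(\sigma):E_{v_k(\sigma)}\to E'_{v_0(\sigma)}$ of degree $|f|-k$. We put
\[
(f'*f)(\sigma)=\sum_{j=0}^k(-1)^{j|f|}f'(\sigma_{[0,j]})\,f(\sigma_{[j,k]}),\qquad
(b^\vee f)(\sigma)=\sum_{j=1}^{k-1}(-1)^{j+|f|}f(d_j\sigma).
\]
\end{remark}

\begin{definition}
A representation up to homotopy of $X$ is a family $E$ with a cochain $F$ of degree one from $E$ to
$E$ such that $b^\vee F+F*F=0$. It is unital if $F$ is the identity on degenerate $1$-simplices and
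zero on all other degenerate simplices.

The unital representations are the objects of a $dg$-category $\URRep(X)$. Its morphisms are the
cochains that vanish on degenerate simplices. The composition is $*$, and the differential is
$f\mapsto b^\vee f+F'*f-(-1)^{|f|}f*F$.
\end{definition}

\begin{remark}\label{rem:functor}
The $dg$-category $\RRep(A)$, with differential $\delta$, is recalled in the Appendix. An
$\A_\infty$ functor $\RRep(A)\to\URRep(X)$ assigns a cochain $f_0=f_0(E)$ of degree one to each
object. To morphisms $\phi_i:E_i\to E_{i-1}$ it assigns, multilinearly, a cochain
$f_n(\phi_1,\dots,\phi_n)$ of degree $\nu_n+1$. For all $n\geq0$ one requires
\begin{multline}\label{eq:functor}
b^\vee f_n(\phi_1,\dots,\phi_n)
+\sum_{i=0}^n(-1)^{\nu_i}f_i(\phi_1,\dots,\phi_i)*f_{n-i}(\phi_{i+1},\dots,\phi_n)\\
=\sum_{i=1}^n(-1)^{\nu_{i-1}}f_n(\dots,\delta\phi_i,\dots)
+\sum_{i=1}^{n-1}(-1)^{\nu_i}f_{n-1}(\dots,\phi_i\phi_{i+1},\dots).
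\end{multline}
For $n=0$ this says that $f_0$ is a representation up to homotopy. One also requires:
\begin{itemize}
\item[(U1)] $f_0$ is unital, and $f_n$ vanishes on degenerate simplices for $n\geq1$.
\item[(U2)] $f_1(\id)$ is the identity morphism, and $f_n(\dots,\id,\dots)=0$ for $n\geq2$.
\end{itemize}
\end{remark}

\subsection{Holonomies}

\begin{remark}
Let $I=[0,1]$. For each $k$, define $q:I^k\to\Delta_k$ by $q(x)_i=\max(x_i,\dots,x_k)$. For
$k\geq1$, Igusa's family of paths $\Theta:I\times I^{k-1}\to\Delta_k$ consists of $k$ \emph{legs}.
With $x_k=1$, the $j$-th leg is
\begin{equation}\label{eq:leg}
\Theta(u,x)=q(x_1,\dots,x_{j-1},s,0,\dots,0),\quad s=(k-j+1-ku)\,x_j,\quad
\tfrac{k-j}{k}\leq u\leq\tfrac{k-j+1}{k}.
\end{equation}
Let $V$ be a finite dimensional graded vector space. For $m\geq1$ and
$y_i=e_i\otimes a_i\in\End V\otimes\Omega(\Delta_k)$ put
\begin{equation}\label{eq:Psi}
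\Psi_m(y_1,\dots,y_m)=(-1)^{\star}\,e_1\cdots e_m
\int_{(u,x)\in\Delta_m\times I^{k-1}}\Theta(u_1,x)^*a_1\wedge\dots\wedge\Theta(u_m,x)^*a_m,
\end{equation}
where
\[
\star=\frac{k(k-1)}2+k+m-1+\sum_i[a_i](m-i)+\sum_{i<l}[a_i]\,|e_l|,
\]
and extend multilinearly. Let $\Psi_0$ be $\id_V$ if $k=1$ and zero otherwise. For $k=0$, put
$\Psi_1(y)=y$ and $\Psi_m=0$ for $m\neq1$.
\end{remark}

\begin{definition}\label{def:hol}
Let $\phi_i:E_i\to E_{i-1}$, $1\leq i\leq n$, be morphisms in $\RRep(A)$. Choose trivializations
$\sigma^*E_i\cong\Delta_k\times V_i$. In them the differential of $E_i$ is $d+\omega_i$, and
$\phi_i$ is multiplication by a form $\eta_i$. Put $V=\bigoplus V_i$ and
$\xi=\sum\omega_i+\sum\eta_i$. The holonomy $\Hol(\sigma,\phi_1,\dots,\phi_n)$ is the block in
$\Hom(V_n,V_0)$ of
\[
\sum_{m\geq0}\Psi_m(\xi,\dots,\xi),
\]
read as a map $(E_n)_{v_k(\sigma)}\to(E_0)_{v_0(\sigma)}$. For $n=0$ it is denoted by
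$\Hol(\sigma,E_0)$.
\end{definition}

Convergence of the series will be part of Proposition \ref{prop:compare}.

\section{Differential forms on a simplex}\label{sec:forms}

Let $E$ be a representation up to homotopy of $A$, and let
$\Omega_\sigma(E)=\Omega(\Delta_k,\sigma^*E)$, with differential $D$. Pull back to the last vertex
is a chain map
\[
p:\Omega_\sigma(E)\to E_{v_k(\sigma)},
\]
where the differential of the fibre is also written $D$. In this section we extend $p$ to a natural
contraction.

\subsection{Axial forms}

\begin{definition}
A monotone map $\theta:[m]\to[k]$ is \emph{final} if $\theta(m)=k$. A form
$\alpha\in\Omega_\sigma(E)$ is \emph{axial} if $\iota_m\theta^*\alpha=0$ for every final map
$\theta:[m]\to[k]$ with $m\geq1$.
\end{definition}

So, on each face through $v_k$, an axial form is annihilated by the direction of the last edge of
that face. Composites of final maps are final. Hence pull back along a final map preserves axial
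forms.

\begin{lemma}\label{lem:cauchy}
Given $w\in E_{v_k(\sigma)}$ and $\beta\in\Omega_\sigma(E)$, there is exactly one
$\alpha\in\Omega_\sigma(E)$ such that $p\alpha=w$ and both $\alpha$ and $D\alpha+\beta$ are axial.
\end{lemma}

\begin{proof}
For $k=0$ every form is axial, and $\alpha=w$. Let $k\geq1$. A form $\gamma$ is axial if and only
if $\iota_k\gamma=0$ and $\partial_{k-1}^*\gamma$ is axial. These conditions are necessary because
$\id$ and $\partial_{k-1}$ are final. They are sufficient because a final map $\theta$ sends
$v_m-v_{m-1}$ to $0$ or to $v_k-v_{k-1}$ if $\theta(m-1)\geq k-1$, and otherwise is the composite
of a final map with $\partial_{k-1}$.

The problem for $\alpha$ therefore splits into the same problem for $\partial_{k-1}^*\alpha$, which
has a unique solution by induction, and the equations $\iota_k\alpha=\iota_k(D\alpha+\beta)=0$.
Trivialize $\sigma^*E$, so that $D=d+\omega$. These equations say that $\alpha$ contains no $dt_k$
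and that
\[
\frac{\partial\alpha}{\partial t_k}=-(\iota_k\omega)\,\alpha-\iota_k\beta .
\]
The form $\partial_{k-1}^*\alpha$ is the value of $\alpha$ at $t_k=t_{k-1}$. We have a linear
ordinary differential equation in $t_k$ with prescribed initial value, depending smoothly on
$t_1,\dots,t_{k-1}$. It has a unique solution. The solution is smooth up to the boundary, since all
the data extend smoothly beyond the simplex.
\end{proof}

\subsection{A natural Poincar\'e lemma}

\begin{definition}
We write the solution in Lemma \ref{lem:cauchy} as $\alpha=gw+h\beta$. By uniqueness, this defines
linear maps $g:E_{v_k(\sigma)}\to\Omega_\sigma(E)$ and $h:\Omega_\sigma(E)\to\Omega_\sigma(E)$ of
degrees $0$ and $-1$.
\end{definition}

\begin{proposition}\label{prop:poincare}
The maps $p,g,h$ commute with pull back along final maps, and
\begin{gather}
Dg=gD,\qquad Dh+hD=gp-1,\label{eq:homotopy}\\
pg=1,\qquad ph=0,\qquad hg=0,\qquad hh=0.\label{eq:side}
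\end{gather}
\end{proposition}

\begin{proof}
Pull back along a final map commutes with $D$ and $p$ and preserves axial forms. By uniqueness it
commutes with $g$ and $h$.

The identities $pg=1$ and $ph=0$ hold by definition. If $\beta$ is axial, then $\alpha=0$ solves
the problem for $(0,\beta)$, so $h\beta=0$. This gives $hg=0$ and $hh=0$.

The form $Dgw$ is axial and closed, and $pDgw=Dw$. Hence $Dgw=gDw$. Finally, consider
\[
\gamma=(Dh\beta+\beta)+hD\beta-gp\beta,\qquad D\gamma=(DhD\beta+D\beta)-Dgp\beta .
\]
Every summand displayed is axial, and $p\gamma=0$. By uniqueness $\gamma=0$.
\end{proof}

\section{The integration $\A_\infty$ functor}\label{sec:functor}

We first construct an $\A_\infty$ functor by pure algebra from Proposition \ref{prop:poincare}.
Then we check that its components are the holonomies.

\subsection{Chains with values in forms}

\begin{remark}
Give a $k$-simplex the degree $-k$, and let
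\[
\cM(E)=\bigoplus_\sigma\sigma\otimes\Omega_\sigma(E),\qquad
\cC(E)=\bigoplus_\sigma\sigma\otimes E_{v_k(\sigma)},
\]
where $\sigma$ runs over all simplices of $X$. Each of the maps $D,p,g,h$, and each morphism $\phi$
of $\RRep(A)$, acts by $x(\sigma\otimes\alpha)=(-1)^{k|x|}\sigma\otimes x\alpha$. The identities
\eqref{eq:homotopy} and \eqref{eq:side} remain valid.

On $\cM(E)$ put $d_j(\sigma\otimes\alpha)=d_j\sigma\otimes\partial_j^*\alpha$, and define operators
of degree one by
\[
b=\sum_{j=1}^{k-1}(-1)^{j-1}d_j,\qquad r=(-1)^{k-1}d_k ,
\]
both being zero for $k=0$. The simplicial identities give $b^2=0$ and $(b+r)^2=0$. The operators
$b$ and $r$ commute, in the graded sense, with $D$ and with every $\phi$. The faces in $b$ are
final, so $b$ also acts on $\cC(E)$ and commutes in the graded sense with $p$, $g$ and $h$. Thus
$Q=D+b$ satisfies
\begin{gather}
[Q,p]=0,\qquad [Q,g]=0,\qquad [Q,h]=gp-1,\label{eq:Q1}\\
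[Q,r]=-r^2,\qquad [Q,\phi]=\delta\phi,\qquad [r,\phi]=0.\label{eq:Q2}
\end{gather}
\end{remark}

\begin{lemma}\label{lem:leibniz}
For composable homogeneous operators $x_1,\dots,x_m$ between the spaces $\cM(E)$, with $m\geq1$,
define the bracket
\[
\langle x_1,\dots,x_m\rangle=p\,x_1\,h\,x_2\,h\cdots h\,x_m\,g .
\]
Then
\begin{multline}\label{eq:leibniz}
[Q,\langle x_1,\dots,x_m\rangle]
+\sum_{i=1}^{m-1}(-1)^{\nu_i}\langle x_1,\dots,x_i\rangle\langle x_{i+1},\dots,x_m\rangle\\
=\sum_{i=1}^m(-1)^{\nu_{i-1}}\langle\dots,[Q,x_i],\dots\rangle
+\sum_{i=1}^{m-1}(-1)^{\nu_i}\langle\dots,x_ix_{i+1},\dots\rangle .
\end{multline}
Moreover $\langle\id\rangle=\id$, and every longer bracket with an entry $\id$ vanishes.
\end{lemma}

\begin{proof}
Apply the Leibniz rule for $[Q,-]$ and use \eqref{eq:Q1}. The factors to the left of $x_i$ have
total degree $\nu_{i-1}$, and those to the left of the $i$-th $h$ have total degree $\nu_i+1$. The
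last assertion is \eqref{eq:side}.
\end{proof}

\subsection{The $\A_\infty$ functor}

\begin{definition}\label{def:f}
Let $T_n(\phi_1,\dots,\phi_n):\cC(E_n)\to\cC(E_0)$ be the sum of the brackets of all nonempty words
obtained by inserting letters $r$ into $\phi_1,\dots,\phi_n$:
\[
T_n(\phi_1,\dots,\phi_n)=\sum_{l_0,\dots,l_n\geq0}
\langle\,\underbrace{r,\dots,r}_{l_0},\phi_1,\underbrace{r,\dots,r}_{l_1},\dots,
\phi_n,\underbrace{r,\dots,r}_{l_n}\,\rangle .
\]
Put $\hat f_0=D+T_0$ and $\hat f_n=T_n$ for $n\geq1$. Define the cochain
$f_n=f_n(\phi_1,\dots,\phi_n)$ by requiring $v_0(\sigma)\otimes f_n(\sigma)w$ to be the component
of $\hat f_n(\sigma\otimes w)$ on $0$-simplices.
\end{definition}

Since $r$ lowers the dimension, the sum is finite on each simplex. Since $[r]=0$, the degree of
$\hat f_n$, and so of $f_n$, is $\nu_n+1$.

\begin{lemma}\label{lem:local}
For $f=f_n(\phi_1,\dots,\phi_n)$ one has
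\[
\hat f(\sigma\otimes w)=\sum_{j=0}^k(-1)^{j|f|}\,\sigma_{[0,j]}\otimes f(\sigma_{[j,k]})w .
\]
\end{lemma}

\begin{proof}
For the summand $D$ of $\hat f_0$ this is clear. A bracket with $k-j$ letters $r$, applied to
$\sigma\otimes w$, passes through forms on $\sigma_{[0,m]}$ for $m=k,\dots,j$ and ends in
$\sigma_{[0,j]}\otimes E_{v_j(\sigma)}$. Restrict each of these forms to $\sigma_{[j,m]}$. These
restrictions are final, so they commute with $p,g,h$, as well as with the $\phi_i$ and with
restriction to the last face. We obtain the computation of the same bracket on
$\sigma_{[j,k]}\otimes w$, except for signs. Lowering all dimensions by $j$ multiplies the sign
carried by each factor $x$ by $(-1)^{j|x|}$, and these multipliers have product $(-1)^{j|f|}$.
\end{proof}

\begin{proposition}\label{prop:functor}
The cochains $f_n$ form an $\A_\infty$ functor $\RRep(A)\to\URRep(X)$.
\end{proposition}

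\begin{proof}
Sum \eqref{eq:leibniz} over the words in $T_n(\phi_1,\dots,\phi_n)$. The letters $r$ do not affect
the signs $\nu_i$. By \eqref{eq:Q2}, on the right hand side the terms with an entry $[Q,r]$ cancel
those with an entry $rr$. The terms with an entry $r\phi_i$, which has sign $(-1)^{\nu_{i-1}}$,
cancel those with an entry $\phi_ir$, which has sign $(-1)^{\nu_i}=-(-1)^{\nu_{i-1}+|\phi_i|}$.
Omitting unchanged arguments, we are left with
\[
[Q,T_n]+\sum_{i=0}^n(-1)^{\nu_i}T_iT_{n-i}
=\sum_{i=1}^n(-1)^{\nu_{i-1}}T_n(\dots,\delta\phi_i,\dots)
+\sum_{i=1}^{n-1}(-1)^{\nu_i}T_{n-1}(\dots,\phi_i\phi_{i+1},\dots).
\]
Since $Q=b+D$ and $D^2=[b,D]=0$, the left hand side equals
\[
[b,\hat f_n]+\sum_{i=0}^n(-1)^{\nu_i}\hat f_i\hat f_{n-i}.
\]
Apply both sides to $\sigma\otimes w$ and take the component on $0$-simplices. By Lemma
\ref{lem:local}, $\hat f_i\hat f_{n-i}$ gives $f_i*f_{n-i}$. The image of $b$ has no such
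component, so $[b,\hat f_n]$ gives $b^\vee f_n$. This proves \eqref{eq:functor}.

Condition (U2) is the last assertion of Lemma \ref{lem:leibniz}. For (U1), let $\tau=s_j\sigma$.
Then $\tau_{[0,m]}=s_j(\sigma_{[0,m-1]})$ for $m>j$, and $\tau_{[0,m]}=\sigma_{[0,m]}$ for
$m\leq j$. The degeneracy map $\epsilon_j:\Delta_m\to\Delta_{m-1}$ is final, so $\epsilon_j^*$
commutes with $g$, $h$ and the $\phi_i$. Also
\[
\partial_m^*\epsilon_j^*=\epsilon_j^*\partial_{m-1}^*\quad(m>j+1),\qquad
\partial_{j+1}^*\epsilon_j^*=\id .
\]
Hence each bracket contributing to $f_n(\tau)$ equals, up to sign, the bracket on $\sigma$ in which
one letter $r$ has been replaced by $\id$. By Lemma \ref{lem:leibniz} it vanishes unless that is
its only letter. In that case $n=0$, $\tau$ is a $1$-simplex, and $f_0(\tau)=pg=\id$.
\end{proof}

\subsection{Comparison with iterated integrals}

It remains to write out the cochains $f_n$ in a trivialization.

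\begin{remark}
From now on all operators act on forms, without the signs attached to chains, and $\rho$ is
restriction to the last face. Let $k\geq1$. Since $h=0$ over a point, only words that begin with
$r$ contribute to $f_n(\sigma)$. On chains, $pr$ and $hr$ carry no sign there, and $h\phi$ carries
the sign $(-1)^{j[\phi]}$ in dimension $j$. Therefore
\begin{equation}\label{eq:explicit}
f_n(\phi_1,\dots,\phi_n)(\sigma)=\sum(-1)^{\sum_jj\kappa_j}\;
\rho Z_1\;h\rho Z_2\;\cdots\;h\rho Z_k\;g .
\end{equation}
The sum is over all ways of cutting $\phi_1,\dots,\phi_n$ into $k$ consecutive blocks, possibly
empty. If the $j$-th block is $\phi_c,\dots,\phi_d$, then $Z_j=h\phi_c\cdots h\phi_d$ acts over
$\sigma_{[0,j]}$, and $\kappa_j=[\phi_c]+\dots+[\phi_d]$.

We pull forms on $\Delta_j$ back along $q:I^j\to\Delta_j$. The map $q$ is linear on each
\emph{chamber}, that is, each region where the coordinates are in a fixed strict order. So pull
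backs are bounded forms, defined off the walls $x_i=x_l$. On the cube, let $\rho$ be restriction to
$x_j=0$; then $q^*\rho=\rho q^*$. Let
\[
(J\beta)(x_1,\dots,x_j)=\int_{x_j}^1(\iota_j\beta)(x_1,\dots,x_{j-1},s)\,ds .
\]
A form with values in $\End V$ acts on the cube through its pull back.
\end{remark}

\begin{lemma}\label{lem:picard}
In a trivialization where $D=d+\omega$, one has the uniformly convergent expansions
\[
q^*g=\sum_{l\geq0}(J\omega)^l,\qquad q^*h=\sum_{l\geq0}(J\omega)^lJ\,q^* .
\]
\end{lemma}

\begin{proof}
On a chamber of $I^k$, let $j$ be the largest index with $x_j>x_k$, or $j=0$ if there is none. Then
$q$ maps the chamber into the face spanned by $v_0,\dots,v_j,v_k$, and it sends
$\partial/\partial x_k$ to $v_k-v_j$. Hence the pull back of an axial form contains no $dx_k$.

Let $\alpha=gw+h\beta$. As $\alpha$ and $D\alpha+\beta$ are axial, on each chamber
\[
\frac{\partial}{\partial x_k}\,q^*\alpha=-\iota_k\,q^*(\omega\alpha+\beta).
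\]
The values of $q^*\alpha$ on the two sides of a wall $x_k=x_l$ contain no $dx_k$ and have the same
pull back to the wall, on which $x_1,\dots,x_{k-1}$ are coordinates. So $q^*\alpha$ is continuous
in $x_k$. It equals $w$ at $x_k=1$, because $q$ maps that face to $v_k$. It follows that
\[
q^*\alpha=w+Jq^*\beta+J\omega\,q^*\alpha .
\]
Now iterate. The operator $(J\omega)^l$ is an ordered $l$-fold integral, so it is bounded by
$C^l/l!$ in the supremum norm.
\end{proof}

\begin{proposition}\label{prop:compare}
For any choice of trivializations, the series in Definition \ref{def:hol} converges and
$\Hol(\sigma,\phi_1,\dots,\phi_n)=f_n(\phi_1,\dots,\phi_n)(\sigma)$.
\end{proposition}

\begin{proof}
For $k=0$ we have $h=0$, and both sides are $\omega_0$, $\eta_1$ or $0$ according as $n=0$, $n=1$
or $n\geq2$. Let $k\geq1$. Substitute Lemma \ref{lem:picard} into \eqref{eq:explicit}. Since
$[\omega_i]=0$, we find that $f_n(\sigma)$ is the block in $\Hom(V_n,V_0)$ of
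$\sum_{m\geq0}W_m(\xi,\dots,\xi)$, where
\begin{equation}\label{eq:W}
W_m(y_1,\dots,y_m)=\sum(-1)^{\sum_jj\kappa_j}\;\rho Y_1\;J\rho Y_2\;\cdots\;J\rho Y_k .
\end{equation}
Here $y_1,\dots,y_m$ is cut into $k$ blocks as before, with $Y_j=Jy_c\cdots Jy_d$ acting on $I^j$
and $\kappa_j=[y_c]+\dots+[y_d]$. The $m$-th term is $O((kC)^m/m!)$, so the series converges
absolutely. Clearly $W_0=\Psi_0$. We show that $W_m=\Psi_m$ on elements $y_i=e_i\otimes a_i$.

\smallskip
\emph{The left hand side.} For the $j$-th block put
\[
P_j=\int_{0\leq s_c\leq\dots\leq s_d\leq x_j}(\iota_jy_c)(s_c)\cdots(\iota_jy_d)(s_d)\;
ds_c\cdots ds_d ,
\]
where $(\iota_jy)(s)$ is the value of $\iota_jq^*y$ at $(x_1,\dots,x_{j-1},s)\in I^j$. As usual
$x_k=1$, and $P_j=1$ for an empty block. The form $P_j$ has degree $\kappa_j$ and involves only the
differentials $dx_1,\dots,dx_{j-1}$. The image of $J$ contains no $dx_j$, so Fubini's theorem gives
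\[
\rho Y_jJ\beta=\int_0^1P_j\,\iota_j\beta\;dx_j\quad(j<k),\qquad \rho Y_kw=P_kw\quad(w\in V).
\]
Insert this into a summand of \eqref{eq:W}, and move each $\iota_j$ to the left past
$P_j,\dots,P_1$. This costs the sign $(-1)^{\sum_j(k-j)\kappa_j}$. With $\kappa=\sum_j\kappa_j$,
the summand sends $w$ to
\begin{equation}\label{eq:summand}
(-1)^{k\kappa}\int_{I^{k-1}}\iota_1\cdots\iota_{k-1}(P_1\cdots P_k\,w)\;dx_1\cdots dx_{k-1}.
\end{equation}
Let $e=e_1\cdots e_m$, and let $P$ be the scalar form obtained from $P_1\cdots P_k$ by using the
$a_i$ in place of the $y_i$. Only the case $|P|=k-1$ contributes, and then $\kappa=|e|+k-1$. With
$\lambda=\sum_{i<l}[a_i]|e_l|$, the Koszul rule gives
\[
P_1\cdots P_k=(-1)^{|e|+\lambda}\,e\otimes P,\qquad
\iota_1\cdots\iota_{k-1}\big((e\otimes P)w\big)
=(-1)^{(k-1)|e|}\,ew\otimes\iota_1\cdots\iota_{k-1}P .
\]
The signs involving $|e|$ cancel against $(-1)^{k\kappa}$ in \eqref{eq:summand}. Since
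$\iota_1\cdots\iota_{k-1}(dx_1\wedge\dots\wedge dx_{k-1})=(-1)^{(k-1)(k-2)/2}$, we obtain
\begin{equation}\label{eq:common}
W_m(y_1,\dots,y_m)=(-1)^{\frac{(k-1)(k-2)}2+\lambda}\;e\sum_{\text{cuts}}\int_{I^{k-1}}P .
\end{equation}

\smallskip
\emph{The right hand side.} In \eqref{eq:Psi}, only the part $du_i\wedge A_i$ of
$\Theta(u_i,x)^*a_i$ contributes, where $A_i$ has degree $[a_i]$. Moving the $du_i$ to the front
gives the sign $(-1)^{\sum_i[a_i](m-i)}$. Divide $\Delta_m$ according to the leg on which each
$u_i$ lies; the pieces are indexed by the cuts into $k$ blocks. On the $j$-th leg,
\eqref{eq:leg} gives
\[
A_i=\frac{\partial s}{\partial u}\,(\iota_ja_i)(s),
\]
and $s$ decreases from $x_j$ to $0$ as $u$ increases. Changing variables from $u_i$ to $s_i$
therefore turns the integral of $A_1\cdots A_m$ over a piece into $(-1)^mP$. So
$\Psi_m(y_1,\dots,y_m)$ is $e\sum\int_{I^{k-1}}P$ times $-1$ to the power
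\[
\star+\sum_i[a_i](m-i)+m\;\equiv\;\frac{k(k-1)}2+k-1+\lambda\;\equiv\;
\frac{(k-1)(k-2)}2+\lambda\pmod 2 .
\]
This agrees with \eqref{eq:common}.
\end{proof}

\begin{theorem}[Arias Abad--Sch\"atz]\label{thm:main}
For every Lie algebroid $A$, the holonomies are independent of the trivializations. The rules
\[
E\mapsto \textstyle\int[E]:=\Hol(-,E),\qquad
\s\phi_1\otimes\dots\otimes\s\phi_n\mapsto \s\,\Hol(-,\phi_1,\dots,\phi_n)
\]
form an $\A_\infty$ functor $\int:\RRep(A)\to\URRep(\Pi_\infty(A))$ with values in the
$dg$-category of unital representations up to homotopy.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compare} the holonomies are the cochains $f_n$, which were defined without
trivializations. By Proposition \ref{prop:functor} these form an $\A_\infty$ functor.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Paths and triangles}

On a $1$-simplex, $gw$ is the section with value $w$ at $v_1$ that is parallel for the connection
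part of $D$. So $F=\Hol(-,E)$ is given there by $\rho g$, the parallel transport from $v_1$ to
$v_0$. On a $2$-simplex, $F(\sigma)=\rho h\rho g$, and the whole argument reduces to
\[
DF(\sigma)+F(\sigma)D=\rho\,(gp-1)\,\rho g=F(\sigma_{[0,1]})\,F(\sigma_{[1,2]})-F(d_1\sigma).
\]
The term $gp$ breaks the path at the middle vertex, and the term $-1$ omits that vertex.

\subsection{The $\A_\infty$ de Rham theorem}

Let $A=TM$ and let $E$ be the trivial line bundle with $D=d$. The endomorphisms of $E$ form the de
Rham algebra. Constants are axial, so $\int[E]$ is $1$ on $1$-simplices and $0$ on all other
simplices. Its endomorphisms form the algebra $\overline C(M)$ of normalized smooth singular
cochains. The differential of a $k$-cochain is $(-1)^k$ times the usual one, and the product is
$(-1)^{|f||f'|}f\cup f'$.

\begin{corollary}[Gugenheim]
The maps $f_n$, $n\geq1$, form an $\A_\infty$ quasi-isomorphism $\Omega(M)\to\overline C(M)$.
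\end{corollary}

\begin{proof}
They form an $\A_\infty$ morphism by Proposition \ref{prop:functor}. For a $k$-form $a$, formula
\eqref{eq:explicit} reduces to $f_1(a)(\sigma)=(\rho h)^k\sigma^*a$. On forms of top degree on
$\Delta_j$, the operator $\rho h$ is $\beta\mapsto\int_0^{t_{j-1}}\iota_j\beta\,dt_j$. Hence
\[
f_1(a)(\sigma)=(-1)^{k(k-1)/2}\int_{\Delta_k}\sigma^*a .
\]
The classical de Rham theorem says that this map induces an isomorphism in cohomology.
\end{proof}

\appendix

\section{Appendix}

\subsection{Representations up to homotopy of Lie algebroids}

We follow \cite{AC,AS}. Let $\Omega(A)=\Gamma(\Lambda A^*)$ be the $dg$-algebra of the Lie
algebroid $A$. An object of $\RRep(A)$ is a graded vector bundle $E$ of finite rank, with a
differential $D$ that makes $\Omega(A,E)=\Gamma(E\otimes\Lambda A^*)$ a $dg$-module over
$\Omega(A)$. Morphisms are the maps that are $\Omega(A)$-linear in the graded sense, with
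differential $\delta\phi=[D,\phi]$.

A simplex $\sigma$ is a morphism of $dg$-algebras $\Omega(A)\to\Omega(\Delta_k)$. Extension of
scalars along it gives the $dg$-module $\Omega_\sigma(E)$. It is functorial in $E$, and the pull
backs $\theta^*:\Omega_\sigma(E)\to\Omega_{\sigma\circ\theta}(E)$ commute with $D$ and with all
morphisms. A trivialization of $\sigma^*E$ identifies $\Omega_\sigma(E)$ with
$V\otimes\Omega(\Delta_k)$. The operators $d$ and $\iota_j$, and the elements of
$\End V\otimes\Omega(\Delta_k)$, act on this tensor product by the Koszul rule.

\subsection{Signs}

In \cite{AS} the equations of an $\A_\infty$ functor are written on suspensions, using
$b_1(\s\phi)=\s\,\delta\phi$ and $b_2(\s\phi\otimes\s\phi')=(-1)^{[\phi]}\s(\phi\phi')$. Removing
the suspensions gives \eqref{eq:functor}. The term $b^\vee f_n$, together with the terms $i=0$ and
$i=n$ on the left, is the differential of $f_n$ in $\URRep(X)$.

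For $m\geq1$, the map $\Psi_m$ is the component $\overline\psi{}^V_m$ of \cite{AS}, desuspended and
evaluated on the identity simplex of $\Delta_k$. In the exponent $\star$:
\begin{itemize}
\item $\sum_i[a_i](m-i)$ belongs to Chen's map \cite[\S3.1]{AS};
\item $k(k-1)/2+k+m-1$ comes from the change from $\psi$ to $\overline\psi$ \cite[\S4.2]{AS};
\item $\sum_{i<l}[a_i]|e_l|$ comes from the tensor product with $\End V$ \cite[\S A.2]{AS}.
\end{itemize}
For $m=1$ the integral in \eqref{eq:Psi} is written there as $(-1)^k\int_{\Delta_k}a_1$, which is
the same because $\Theta$ has degree $(-1)^k$. Finally, $\Psi_0$ is the cochain $\mathbf 1$ that is
added in \cite[\S4.2]{AS} to turn a Maurer--Cartan element into a representation up to homotopy.

\begin{thebibliography}{99}

\bibitem{An} P. Antweiler, \emph{Curved $\infty$-local systems and projectively flat
Riemann--Hilbert correspondence}, arXiv:2411.19595.

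\bibitem{AC} C. Arias Abad and M. Crainic, \emph{Representations up to homotopy of Lie algebroids},
J. Reine Angew. Math. 663 (2012), 91--126.

\bibitem{AQV} C. Arias Abad, A. Quintero V\'elez and S. V\'elez V\'asquez, \emph{An $\A_\infty$
version of the Poincar\'e lemma}, arXiv:1808.06682.

\bibitem{AS} C. Arias Abad and F. Sch\"atz, \emph{The $\A_\infty$ de Rham theorem and integration
of representations up to homotopy}, Int. Math. Res. Not. 2013, no. 16, 3790--3855. Section numbers
refer to arXiv:1011.4693.

\bibitem{BaS} R. Bandiera and F. Sch\"atz, \emph{How to discretize the differential forms on the
interval}, Higher Structures 1 (2017), 56--86.

\bibitem{BS} J. Block and A. Smith, \emph{The higher Riemann--Hilbert correspondence}, Adv. Math.
252 (2014), 382--405.

\bibitem{BG} A. K. Bousfield and V. K. A. M. Gugenheim, \emph{On PL de Rham theory and rational
homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

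\bibitem{BF} O. Brahic and P. Frejlich, \emph{Homotopy of representations up to homotopy},
arXiv:2607.14060.

\bibitem{Br} R. Brown, \emph{The twisted Eilenberg--Zilber theorem}, Simposio di Topologia
(Messina, 1964), 33--37.

\bibitem{C} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem{CHL} J. Chuang, J. Holstein and A. Lazarev, \emph{Maurer--Cartan moduli and theorems of
Riemann--Hilbert type}, arXiv:1802.02549.

\bibitem{D} J. L. Dupont, \emph{Simplicial de Rham cohomology and characteristic classes of flat
bundles}, Topology 15 (1976), 233--245.

\bibitem{Ge} E. Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. 170
(2009), 271--301.

\bibitem{G72} V. K. A. M. Gugenheim, \emph{On the chain-complex of a fibration}, Illinois J. Math.
16 (1972), 398--414.

\bibitem{G77} V. K. A. M. Gugenheim, \emph{On Chen's iterated integrals}, Illinois J. Math. 21
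(1977), 703--715.

\bibitem{GLS} V. K. A. M. Gugenheim, L. A. Lambe and J. D. Stasheff, \emph{Perturbation theory in
differential homological algebra II}, Illinois J. Math. 35 (1991), 357--373.

\bibitem{HP} S. Holtrop and J. Pedregal, \emph{Higher holonomy for higher Lie algebroid connections
on graded vector bundles}, arXiv:2611.09300.

\bibitem{I} K. Igusa, \emph{Iterated integrals of superconnections}, arXiv:0912.0249.

\bibitem{Sh} W. Shih, \emph{Homologie des espaces fibr\'es}, Publ. Math. IH\'ES 13 (1962).

\bibitem{Z} Q. Zeng, \emph{Higher Riemann--Hilbert correspondence and descent for regular
foliations}, arXiv:2503.08457.

\end{thebibliography}

\end{document}
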